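\documentclass[11pt]{article}

\usepackage{amsfonts,amssymb,amsmath}

\newcommand\CC{{\mathbb C}}
\newcommand\GL{\operatorname{GL}}
\newcommand\Part{{\mathcal S}}

\newenvironment{proof}{{\noindent\bf Proof.}}{\hfill $\square$}
\newenvironment{NB}{{\noindent\bf Remark.}}{}

\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}

\begin{document}
\title{An elementary proof of the Horn inequalities\\
for Kronecker coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ressayre used geometric invariant theory to extend the Horn
inequalities from Littlewood-Richardson coefficients to Kronecker
coefficients. We give a short proof of his theorem that needs only the
textbook decompositions of Schur powers and the Littlewood-Richardson
rule. Expanding $(\CC\oplus E)\otimes(\CC\oplus F)$ shows that a nonzero
Kronecker coefficient gives a nonzero Littlewood-Richardson coefficient,
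at the cost of a controlled number of boxes. The theorem follows by
counting these boxes. The Horn inequalities that we need are proved as
well, by summing one array of integers in two ways.
\end{abstract}

\section{Introduction}

A partition $\alpha=(\alpha_1\geq\alpha_2\geq\cdots)$ is identified with
its Young diagram, which has $|\alpha|$ boxes and $l(\alpha)$ nonempty
rows. Erasing the top row gives
$\bar\alpha=(\alpha_2\geq\alpha_3\geq\cdots)$. For partitions $\alpha$,
$\beta$, $\gamma$ of $n$, with associated irreducible representations
$[\alpha]$, $[\beta]$, $[\gamma]$ of the symmetric group $S_n$, the
Kronecker coefficient $g_{\alpha\,\beta\,\gamma}$ is the multiplicity of
$[\gamma]$ in $[\alpha]\otimes[\beta]$. We write $c_{\lambda\,\mu}^\nu$
for the Littlewood-Richardson coefficients.

The two families are linked by the integer
\begin{equation}
  \label{eq:delta}
  \delta=|\bar\alpha|+|\bar\beta|-|\bar\gamma|
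        =n+\gamma_1-\alpha_1-\beta_1.
\end{equation}
Murnaghan and Littlewood showed that $g_{\alpha\,\beta\,\gamma}$
vanishes for $\delta<0$ and equals
$c_{\bar\alpha\,\bar\beta}^{\bar\gamma}$ for $\delta=0$. So, when
$\delta=0$ and $g_{\alpha\,\beta\,\gamma}\neq0$, the triple
$(\bar\alpha,\bar\beta,\bar\gamma)$ obeys the Horn inequalities. The
main theorem of \cite{Re:Horn} says that, in general, these inequalities
fail by at most $\delta$.

We keep the notation of \cite{Re:Horn}. The $r$-element subsets of
$\{1,\dots,e\}$ form the set $\Part(r,e)$. An element
$I=\{i_1<\cdots<i_r\}$ of $\Part(r,e)$ determines the sum
$|\alpha_I|=\sum_{i\in I}\alpha_i$, and the partition $\tau^I$ with parts
$$
\tau^I_p=e-r+p-i_p\qquad(1\leq p\leq r).
$$

\begin{theo}
  \label{th:main}
Let $e$ and $f$ be positive integers. Let $\alpha$, $\beta$, $\gamma$ be
partitions of $n$ with $l(\alpha)\leq e+1$, $l(\beta)\leq f+1$ and
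$g_{\alpha\,\beta\,\gamma}\neq 0$. Then
\begin{equation}
  \label{ineq:main}
n+|\bar\alpha_I|-\alpha_1+|\bar\beta_J|-\beta_1\geq
|\bar\gamma_K|-\gamma_1
\end{equation}
whenever $0\leq r\leq e$, $0\leq s\leq f$ and
\begin{equation}
  \label{eq:IJK}
I\in\Part(r,e),\quad J\in\Part(s,f),\quad K\in\Part(r+s,e+f),\quad
c_{\tau^I\,\tau^J}^{\tau^K}\neq 0.
\end{equation}
\end{theo}

This contains \cite[Theorem~2]{Re:Horn}, where it is also assumed that
$0<r<e$, $0<s<f$, $l(\gamma)\leq e+f+1$ and
$c_{\tau^I\,\tau^J}^{\tau^K}=1$. Our proof rests on the following
statement, in which $I$, $J$ and $K$ play no part.

\begin{prop}
  \label{prop:boxes}
If $g_{\alpha\,\beta\,\gamma}\neq 0$, there are a partition
$\kappa\supset\bar\gamma$ and an integer $d\geq0$ with the following
property. One can remove $d$ boxes from each of $\bar\alpha$,
$\bar\beta$, $\kappa$ so as to leave partitions $\lambda$, $\mu$, $\nu$
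with $c_{\lambda\,\mu}^\nu\neq0$.
\end{prop}

Comparing sizes gives $d\leq\delta$. The inequality~\eqref{ineq:main} is
then obtained from a Horn inequality for $(\lambda,\mu,\nu)$ by putting
the boxes back.

\bigskip
\noindent{\bf Comparison with earlier work.}
The proof in \cite{Re:Horn} uses the description of the faces of GIT
cones by well covering pairs, and Schubert calculus. For each $(I,J,K)$
it builds a family of such pairs on a product of flag varieties, and it
reaches \eqref{ineq:main} as a limit. None of this is used here. That
geometry also shows that the inequalities of \cite[Theorem~2]{Re:Horn}
define facets, and gives a reduction formula on them. These are separate
theorems of \cite{Re:Horn}, which we do not reprove.

Morelli \cite{Mo} has recently obtained inequalities for the spectra of
tripartite quantum states by splitting off one term of a Schmidt
decomposition. He notes that his family overlaps Ressayre's. In fact
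Theorem~\ref{th:main} can be deduced from his Corollary~1, as we explain
in Section~\ref{sec:complement}. That route passes through the theorem
relating Kronecker coefficients to spectra, the Horn inequalities for
Hermitian matrices, and Klyachko's bound on the largest eigenvalue of a
marginal. The proof below uses none of these three results.

Both of our steps have antecedents. Proposition~\ref{prop:boxes} is a
version, for supports and for fixed $n$, of Littlewood's formula for the
stable Kronecker product \cite{Li}. Splitting a line off each tensor
factor is also how Ressayre treats the case $\delta=0$ in
\cite{Re:red,Re:Horn}. The Horn inequalities of Section~\ref{sec:Horn}
are classical (see \cite{Fu}), and the idea of deriving them from a
combinatorial rule is not new either. Knutson, Tao and Woodward do so
with puzzles and honeycombs \cite[Section~2]{KTW}. Earlier, Thompson
used Littlewood-Richardson sequences for inequalities of this kind
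\cite{Th} (we cite this work from memory, and its argument may be close
to ours). We include a proof so that Theorem~\ref{th:main} does not
depend on any part of the solution of Horn's problem.

\bigskip
Section~\ref{sec:rules} lists the standard facts that we use.
Section~\ref{sec:Horn} deals with Littlewood-Richardson coefficients.
Proposition~\ref{prop:boxes} and Theorem~\ref{th:main} are proved in
Section~\ref{sec:proof}, and Section~\ref{sec:Weyl} adds the
inequalities of Weyl type.

\section{Schur powers and tableaux}
\label{sec:rules}

Everything in this section can be found in
\cite[I.5, I.7 and I.9]{Macdo}.

\subsection{Decomposition rules}

Let $V$ and $W$ be finite dimensional complex vector spaces. The Schur
power $S^\lambda V$ is a simple $\GL(V)$-module if
$l(\lambda)\leq\dim V$, and is zero otherwise. As modules over
$\GL(V)\times\GL(W)$,
\begin{align}
S^\gamma(V\otimes W)&=\sum_{\alpha,\,\beta}g_{\alpha\,\beta\,\gamma}\;
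  S^\alpha V\otimes S^\beta W,\label{eq:tensor}\\
S^\nu(V\oplus W)&=\sum_{\lambda,\,\mu}c_{\lambda\,\mu}^\nu\;
  S^\lambda V\otimes S^\mu W,\label{eq:sum}\\
S^\lambda V\otimes S^\mu V&=\sum_{\nu}c_{\lambda\,\mu}^\nu\;S^\nu V.
  \label{eq:product}
\end{align}
If $c_{\lambda\,\mu}^\nu\neq0$, then $\lambda$ is obtained from $\nu$ by
removing $|\mu|$ boxes. When one summand is a line, \eqref{eq:sum} gives
the decomposition of $\GL(V)$-modules
\begin{equation}
  \label{eq:line}
S^\gamma(\CC\oplus V)=
\sum_{\gamma_1\geq\kappa_1\geq\gamma_2\geq\kappa_2\geq\cdots}S^\kappa V.
\end{equation}
Every $\kappa$ in this sum contains $\bar\gamma$, and
$\kappa=\bar\gamma$ is one of them.

\subsection{The Littlewood-Richardson rule}

The coefficient $c_{\lambda\,\mu}^\nu$ counts the {\it LR tableaux} of
shape $\nu/\lambda$ and content $\mu$. These are the fillings of
$\nu/\lambda$ with $\mu_j$ entries equal to $j$, weakly increasing along
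rows and strictly increasing down columns, such that the first $k+1$
rows never contain more entries $j+1$ than the first $k$ rows contain
entries $j$. Given such a tableau, set
$$
\begin{array}{ll}
A(k,j)=\lambda_k+\#\{\mbox{entries $\leq j$ in row $k$}\}
  &\quad(k\geq1,\ j\geq0),\\[3pt]
B(k,j)=\#\{\mbox{entries $j$ in the first $k$ rows}\}
  &\quad(k\geq0,\ j\geq1).
\end{array}
$$
The condition on columns and the last condition give, respectively,
\begin{equation}
  \label{eq:diag}
A(k+1,j+1)\leq A(k,j),\qquad B(k+1,j+1)\leq B(k,j).
\end{equation}
The number of entries $j$ in row $k$ is
\begin{equation}
  \label{eq:link}
A(k,j)-A(k,j-1)=B(k,j)-B(k-1,j).
\end{equation}

\section{Inequalities for Littlewood-Richardson coefficients}
\label{sec:Horn}

\subsection{The statement}

\begin{prop}
  \label{prop:Horn}
Suppose that $c_{\lambda\,\mu}^\nu\neq0$, with $l(\lambda)\leq e$ and
$l(\mu)\leq f$. Then
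$$
|\nu_K|\leq|\lambda_I|+|\mu_J|
$$
for every triple $(I,J,K)$ satisfying \eqref{eq:IJK}.
\end{prop}

\subsection{Proof of Proposition~\ref{prop:Horn}}

Put $m=r+s$, and list the elements of $I$, $J$, $K$ in increasing order:
$$
i_p=e-r+p-\tau^I_p,\qquad j_q=f-s+q-\tau^J_q,\qquad
k_p=e+f-m+p-\tau^K_p.
$$
We use the first formula to define $i_p$ for $r<p\leq m$ as well. For
these $p$ we have $i_p>e$, so $\lambda_{i_p}=0$.

Choose an LR tableau $T$ of shape $\nu/\lambda$ and content $\mu$, with
functions $A$ and $B$. If $s=0$, then $\tau^K=\tau^I$, and
\eqref{eq:diag} gives
$\nu_{k_p}=A(i_p+f,f)\leq A(i_p,0)=\lambda_{i_p}$, as required. Assume
from now on that $s\geq1$.

Choose also an LR tableau of shape $\tau^K/\tau^I$ and content $\tau^J$,
and call its functions $a$ and $b$. They too satisfy \eqref{eq:diag} and
\eqref{eq:link}. This second tableau tells us which entries of $T$ to
count. For $1\leq q\leq s$, set $x_{0,q}=0$ and
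\begin{align*}
x_{p,q}&=e+f-m+p-a(p,q)-b(p-1,q)\\
       &=e+f-m+p-a(p,q-1)-b(p,q)&&(1\leq p\leq m),\\
y_{p,q}&=f-s+q-b(p,q)&&(0\leq p\leq m).
\end{align*}
The two expressions for $x_{p,q}$ agree by \eqref{eq:link}. We have
$x_{1,q}\geq k_1\geq 1$, and
$x_{p+1,q}-x_{p,q}=1+a(p,q-1)-a(p+1,q)\geq1$ for $1\leq p<m$. Since
$b(p,q)$ increases weakly with $p$, up to $b(m,q)=\tau^J_q$, we get
$$
0=x_{0,q}<x_{1,q}<\cdots<x_{m,q},\qquad
y_{0,q}\geq y_{1,q}\geq\cdots\geq y_{m,q}=j_q\geq 1.
$$

For $1\leq p\leq m$ and $1\leq q\leq s$, let $N_{p,q}$ be the number of
entries in row $x_{p,q}$ of $T$ whose value lies in the interval
$[y_{p,q},\,y_{p-1,q}]$. The proposition follows at once from the two
estimates
\begin{equation}
  \label{eq:two}
\sum_{p=1}^m N_{p,q}\leq\mu_{j_q}\qquad\mbox{and}\qquad
\sum_{q=1}^s N_{p,q}\geq\nu_{k_p}-\lambda_{i_p}.
\end{equation}

\medskip\noindent
{\bf The sum over $p$.}
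Write $x=x_{p,q}$. By \eqref{eq:link}, and since
$B(x,j+1)\leq B(x-1,j)$,
$$
N_{p,q}=\sum_{j=y_{p,q}}^{y_{p-1,q}}\big(B(x,j)-B(x-1,j)\big)
\leq B(x,y_{p,q})-B(x-1,y_{p-1,q}).
$$
As $x-1\geq x_{p-1,q}$ and $B$ increases weakly with its first argument,
$$
N_{p,q}\leq B(x_{p,q},y_{p,q})-B(x_{p-1,q},y_{p-1,q}).
$$
These bounds telescope, and their sum is $B(x_{m,q},j_q)\leq\mu_{j_q}$.

\medskip\noindent
{\bf The sum over $q$.}
Fix $p$. We have $N_{p,q}=A(Q_q)-A(P_q)$, where
$$
P_q=(x_{p,q},\,y_{p,q}-1),\qquad Q_q=(x_{p,q},\,y_{p-1,q})
\qquad(1\leq q\leq s).
$$
Add the points $Q_0=(i_p,0)$ and $P_{s+1}=(k_p,f)$. Using
$a(p,0)=\tau^I_p$ and $a(p,s)=\tau^K_p$, we read off from the
definitions that $P_{q+1}=Q_q+(h_q,h_q)$ for $0\leq q\leq s$, with
$$
h_q=\begin{cases}
y_{p,1}-1&\mbox{if }q=0,\\
b(p-1,q)-b(p,q+1)&\mbox{if }0<q<s,\\
b(p-1,s)&\mbox{if }q=s.
\end{cases}
$$
Each $h_q$ is nonnegative; in the middle case this is \eqref{eq:diag}
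for $b$. Hence $A(Q_q)\geq A(P_{q+1})$, by \eqref{eq:diag} for $A$.
Telescoping again,
$$
\sum_{q=1}^sN_{p,q}\geq A(P_{s+1})-A(P_1)\geq A(P_{s+1})-A(Q_0)
=\nu_{k_p}-\lambda_{i_p}.
$$
This proves \eqref{eq:two}.\hfill$\square$

\subsection{Complement on the classical Horn triples}
\label{sec:complement}

This subsection only serves to compare with the literature. For a set
$L=\{l_1<\cdots<l_m\}$ of positive integers, let
$\rho(L)=(l_m-m,\dots,l_1-1)$. Three sets $I'$, $J'$, $K$ of size $m$
form a {\it Horn triple} if $c_{\rho(I')\,\rho(J')}^{\rho(K)}\neq0$. The
classical Horn inequalities \cite{Fu} state that
$|\nu_K|\leq|\lambda_{I'}|+|\mu_{J'}|$ for every Horn triple, whenever
$c_{\lambda\,\mu}^\nu\neq0$.

Given $(I,J,K)$ as in \eqref{eq:IJK}, put
$$
I'=I\cup\{e+1,\dots,e+s\},\qquad J'=J\cup\{f+1,\dots,f+r\}.
$$
The $\GL_m$-modules indexed by $\rho(I')$, $\rho(J')$, $\rho(K)$ are the
duals of those indexed by $\tau^I$, $\tau^J$, $\tau^K$, twisted by the
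powers $e-r$, $f-s$, $e+f-m$ of the determinant. So $(I',J',K)$ is a
Horn triple, and Proposition~\ref{prop:Horn} is the corresponding
classical inequality.

One more twist shows that $(J'+1,I',K+1)$ is a Horn triple. For this
triple, the first inequality of \cite[Corollary~1]{Mo}, with spectra
$(\alpha,\gamma,\beta)$ and $l=1$, is \eqref{ineq:main}.

\section{From Kronecker to Littlewood-Richardson coefficients}
\label{sec:proof}

\subsection{Proof of Proposition~\ref{prop:boxes}}

Take nonzero vector spaces $E$ and $F$ with $\dim E\geq l(\bar\alpha)$
and $\dim F\geq l(\bar\beta)$. Then
$M=S^{\bar\alpha}E\otimes S^{\bar\beta}F$ is a simple
$\GL(E)\times\GL(F)$-module. By \eqref{eq:line}, it occurs in
$S^\alpha(\CC\oplus E)\otimes S^\beta(\CC\oplus F)$. Since
$g_{\alpha\,\beta\,\gamma}\neq0$, the rule~\eqref{eq:tensor} shows that
it occurs in
$$
S^\gamma\big((\CC\oplus E)\otimes(\CC\oplus F)\big)=
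S^\gamma\big(\CC\oplus E\oplus F\oplus(E\otimes F)\big).
$$
By \eqref{eq:line} again, $M$ occurs in
$S^\kappa\big(E\oplus F\oplus(E\otimes F)\big)$ for some
$\kappa\supset\bar\gamma$. Applying \eqref{eq:sum} twice, we find
partitions $\lambda$, $\mu$, $\nu$, $\theta$ with
$c_{\nu\,\theta}^\kappa\neq0$ and $c_{\lambda\,\mu}^\nu\neq0$ such that
$M$ occurs in
$$
S^\lambda E\otimes S^\mu F\otimes S^\theta(E\otimes F).
$$
Let $d=|\theta|$. By \eqref{eq:tensor}, the last factor is a sum of
modules $S^\xi E\otimes S^\eta F$ with $|\xi|=|\eta|=d$. By
\eqref{eq:product}, one of them satisfies
$c_{\lambda\,\xi}^{\bar\alpha}\neq0$ and
$c_{\mu\,\eta}^{\bar\beta}\neq0$. Thus $\lambda$, $\mu$, $\nu$ are
obtained from $\bar\alpha$, $\bar\beta$, $\kappa$ by removing $d$ boxes
from each.\hfill$\square$

\subsection{Proof of Theorem~\ref{th:main}}
\label{sec:proofmain}

Take $\kappa$, $d$, $\lambda$, $\mu$, $\nu$ as in
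Proposition~\ref{prop:boxes}. The equality $|\lambda|+|\mu|=|\nu|$ reads
$|\bar\alpha|+|\bar\beta|-2d=|\kappa|-d$. Hence
\begin{equation}
  \label{eq:count}
\delta=d+|\kappa|-|\bar\gamma|\geq d.
\end{equation}
Since $\lambda\subset\bar\alpha$ and $\mu\subset\bar\beta$, we have
$l(\lambda)\leq e$ and $l(\mu)\leq f$, so Proposition~\ref{prop:Horn}
applies. Therefore
$$
|\bar\gamma_K|\;\leq\;|\kappa_K|\;\leq\;|\nu_K|+d\;\leq\;
|\lambda_I|+|\mu_J|+d\;\leq\;|\bar\alpha_I|+|\bar\beta_J|+\delta.
$$
In view of \eqref{eq:delta}, this is the
inequality~\eqref{ineq:main}.\hfill$\square$

\section{Two final inequalities}
\label{sec:Weyl}

The inequalities of Weyl type, which \cite{Re:Horn} treats separately,
come from the same count.

\begin{coro}
  \label{cor:Weyl}
Let $\alpha$, $\beta$, $\gamma$ be as in Theorem~\ref{th:main}. For
$2\leq j\leq f+1$,
$$
\gamma_{e+j}-\delta\;\leq\;\beta_j\;\leq\;\gamma_j+\delta.
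$$
\end{coro}

\begin{proof}
The lower bound is \eqref{ineq:main} for $I=\emptyset$, $J=\{j-1\}$ and
$K=\{e+j-1\}$, where $\tau^J=\tau^K$. For the upper bound, keep the
notation of Section~\ref{sec:proofmain}. We have
$\mu\subset\nu\subset\kappa$ and $\bar\gamma\subset\kappa$, so
$$
\bar\beta_{j-1}\leq\mu_{j-1}+d\leq\kappa_{j-1}+d\leq
\bar\gamma_{j-1}+|\kappa|-|\bar\gamma|+d.
$$
By \eqref{eq:count}, the right-hand side is $\gamma_j+\delta$.
\end{proof}

\bigskip
\begin{NB}
The upper bound also follows from the known estimate
$\alpha_1\leq\sum_i\min(\beta_i,\gamma_i)$, see \cite{Dv}. In the arXiv
version of \cite{Re:Horn}, the corresponding inequalities (Theorem~1 and
the last section there) are printed in forms equivalent to
$\gamma_{e+j}+\delta\leq\beta_j$ and $\gamma_j-\delta\leq\beta_j$. These
appear to be misprints. For $e=f=1$ and $j=2$, they fail at
$((1,1),(1,1),(2))$ and $((1,1),(2),(1,1))$ respectively. The main
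theorem of \cite{Re:Horn} is not affected.
\end{NB}

\end{document}
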